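\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}[section]
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\ff}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{On the field size of convolutional codes with a maximum distance
profile: a short lower bound and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of Chen (arXiv:2305.08388) asserts that every $(n,k)$
convolutional code with a maximum distance profile of length $L$ needs a field
of size $\Omega_L(n^{L-1})$. We show that this statement is false, so it has no
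proof at full strength: there are explicit $(n,1)$ codes with $L=3$ over fields
of size $O(n^{3/2})$.

We also give a short proof of a corrected, weaker bound. It recovers the theorem
for $L\le2$. It recovers the theorem's principal consequence, that fields of
size $O(n)$ are impossible when $L\ge3$, for every $k$. For codes of fixed rate
it gives $\Omega(n^2/\log^2n)$ as soon as $L\ge1$. We neither prove nor refute
the exponent $L-1$ in the restricted range $\min\{k,n-k\}\ge L\ge3$, and we point
out a gap in the original argument for that range.
\end{abstract}

\section{Introduction}

The column distances of a convolutional code measure how well it protects a
stream that must be decoded with limited delay. Codes with a maximum distance
profile (MDP) are optimal in this respect, and the basic question about them is
how large their alphabet has to be. We first fix the terminology.

Let $0<k<n$. An $(n,k)$ convolutional code $\cC$ over $\ff_q$ is the
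$\ff_q[D]$-module spanned by the rows of a $k\times n$ polynomial matrix
$G(D)=\sum_iG_iD^i$ of rank $k$. This generator matrix is \emph{basic} if some
polynomial matrix is a right inverse of it. It is \emph{minimal} if no generator
matrix of $\cC$ has a smaller sum of row degrees. The least such sum is the
\emph{degree} $\delta$, and we speak of an $(n,k,\delta)$ code. All codes in this
paper have a basic and minimal generator matrix. For $j\ge0$ put
\[
G_j^c=\begin{pmatrix}
G_0&G_1&\cdots&G_j\\
&G_0&\cdots&G_{j-1}\\
&&\ddots&\vdots\\
&&&G_0
\end{pmatrix}.
\]
The \emph{column distance} $d_j^c(\cC)$ is the least Hamming weight of
$(u_0,\ldots,u_j)G_j^c$, where $u_i\in\ff_q^k$ and $u_0\ne0$. It never exceeds
$(n-k)(j+1)+1$ \cite{GRS}.

\begin{definition}[\cite{HRS,GRS}]
The \emph{maximum profile length} of an $(n,k,\delta)$ code $\cC$ is
$L=\lfloor\delta/k\rfloor+\lfloor\delta/(n-k)\rfloor$. The code is \emph{MDP} if
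$d_L^c(\cC)=(n-k)(L+1)+1$.
\end{definition}

The columns of $G_L^c$ fall into blocks $0,\ldots,L$ of $n$ columns each. Call a
set of columns \emph{admissible} if, for every $j\le L$, at most $k(j+1)$ of its
members lie in blocks $0,\ldots,j$. We use two standard facts.

\begin{theorem}[\cite{GRS}]\label{thm:grs}
Let $\cC$ be an $(n,k,\delta)$ MDP code.
\begin{enumerate}
\item Every admissible set of $k(L+1)$ columns of $G_L^c$ is linearly
independent.
\item The dual of $\cC$ is an $(n,n-k,\delta)$ MDP code. In particular, it has
the same $L$.
\end{enumerate}
\end{theorem}

Smaller admissible sets are independent too, because they can be enlarged.
Indeed, let $j<L$ be the last index at which the constraint is tight, with $j=-1$
if there is none. Then the set has fewer than $k$ columns in block $j+1$, and we
may add one.

Throughout, we write $\kappa=\min\{k,n-k\}$.

\subsection{Related work}

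The first general construction of MDP codes, in \cite{GRS}, uses very large
fields. Fields that suffice for existence are studied in \cite{Lieb}, and smaller
fields for $L=1$ are obtained in \cite{Luo,Chen,Dang}. At rate $(n-1)/n$, Barbero
and Ytrehus \cite{BY} reach optimal column distances up to time $2$ over a field
of size $2n$.

On the side of lower bounds, Chen adapted a second moment argument of Gopi,
Guruswami and Yekhanin \cite{GGY} for maximally recoverable codes and stated the
following.

\begin{claim}[{\cite[Theorem 10]{Chen}}]
If an $(n,k,\delta)$ MDP code over $\ff_q$ has a basic and minimal generator
matrix, and its maximum profile length is a constant $L\ge1$, then
$q=\Omega_L(n^{L-1})$.
\end{claim}

Our lower bound takes two ideas from \cite{GGY,Chen}. One is the second moment
method. The other is to vary column sets around a fixed common part, so that they
define distinct subspaces. The difference is that we cut $G_L^c$ at a single
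place and count distinct subspaces on both sides of the cut. The inequality that
finishes the argument is a standard point--hyperplane bound (see
\cite{Haemers,Vinh}), and we include its proof.

Our construction borrows from \cite{BY} the use of a trace condition to exclude
linear coincidences. It also uses the observation, exploited by Murphy and
Petridis \cite{MP}, that products from a two-dimensional subspace of a cubic
extension miss many elements of the field.

\subsection{Our results}

The Claim is false. For every $n\ge5$ we construct an $(n,1,3)$ MDP code with
$L=3$ over a field of size less than $(125n)^{3/2}$ (Corollary~\ref{cor:false}),
whereas the Claim demands $\Omega(n^2)$.

In its place we prove a bound with exponent $2-2/d$, where $d$ grows with
$\kappa L$ (Theorem~\ref{thm:bound}). The proof treats all rates and all $L\ge1$
at once and uses no result of \cite{Chen}. It needs no puncturing, no elimination
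of columns and no sum over intersection sizes. For $L\ge3$ it is weaker than the
Claim. Table~\ref{tab} shows what is settled here and what is not.

\begin{table}[!h]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|}
\hline
Parameters & Field size proved here & Status of the Claim\\
\hline\hline
$L=1$ & $\Omega(n^{4/3})$ if $\kappa\ge3$ & trivially true\\
\hline
$L=2$ & at least $n/2$ & true\\
\hline
$L=3$, $\kappa=1$ & $\Omega(n^{4/3})$ and $O(n^{3/2})$ & false\\
\hline
$L=3$, $\kappa\ge\log_2n$ & $\Omega(n^2/\log^2n)$ &
true up to a factor $O(\log^2n)$\\
\hline
all other cases with $L\ge3$ & $\Omega(n^{4/3})$ or better & not decided here\\
\hline
\end{tabular}
\caption{The Claim and the results of this paper.}\label{tab}
\end{table}

\section{The bound}

The early blocks of $G_L^c$ supply many hyperplanes of a $d$-dimensional space,
and the late blocks supply many lines. The MDP property forbids any of these
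lines to lie in any of these hyperplanes. This is impossible over a small field,
by the following lemma. Here a line is a one-dimensional subspace and a
hyperplane is a subspace of codimension one.

\begin{lemma}\label{le:inc}
Let $\mathcal P$ be a set of lines and $\mathcal H$ a nonempty set of hyperplanes
in $\ff_q^d$. If no member of $\mathcal P$ lies in a member of $\mathcal H$, then
$|\mathcal P||\mathcal H|\le q^d$.
\end{lemma}

\begin{proof}
Let $Z$ be the number of members of $\mathcal H$ that contain a uniformly random
vector. It is a sum of $|\mathcal H|$ pairwise independent indicators of mean
$1/q$, and it vanishes at every nonzero vector of every line in $\mathcal P$. By
Chebyshev's inequality,
\[
\frac{(q-1)|\mathcal P|}{q^d}\le\Pr[Z=0]
\le\frac{\operatorname{Var}Z}{(\mathbb EZ)^2}=\frac{q-1}{|\mathcal H|}.
\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:bound}
Let $\cC$ be an $(n,k,\delta)$ MDP code over $\ff_q$. Let $s,d$ be integers with
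$1\le s\le L$ and $2\le d\le\min\{\kappa s,\ \kappa(L+1-s)+2\}$. Then
\[
q\ge\left(\frac{(n-\kappa)^{d-1}}{(d-1)!}\right)^{2/d}
\ge\left(\frac{n}{2d}\right)^{2-2/d}.
\]
\end{theorem}

\begin{proof}
By duality we may assume $k=\kappa$. Write $\spn I$ for the span of a set $I$ of
columns of $G_L^c$. Since admissible sets are independent,
\begin{equation}\label{eq:cap}
\spn I\cap\spn J=\spn{I\cap J}
\quad\text{whenever $I\cup J$ is admissible.}
\end{equation}

A \emph{head} consists of $k-1$ columns of block $0$ and $k$ columns of each of
the blocks $1,\ldots,s-1$. A \emph{tail} consists of $k$ columns of each of the
blocks $s,\ldots,L-1$ and $k+1$ columns of block $L$. The union of a head and a
tail is admissible of size $k(L+1)$, so it is a basis of $\ff_q^{k(L+1)}$.

Delete $d-1$ columns from some head to get a set $A_0$, and $d-1$ columns from
some tail to get a set $B_0$. The upper bound on $d$ makes this possible. Let
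$\mathcal A$ be the family of heads containing $A_0$, and $\mathcal B$ the family
of tails containing $B_0$. A block that lost $t$ columns can be refilled in at
least $\binom{n-k-1+t}{t}\ge(n-k)^t/t!$ ways. Hence
\begin{equation}\label{eq:count}
|\mathcal A|,\ |\mathcal B|\ \ge\ \frac{(n-k)^{d-1}}{(d-1)!}.
\end{equation}

Let $W$ be the space of vectors supported on the first $ks$ coordinates. It
contains blocks $0,\ldots,s-1$, and $W/\spn{A_0}$ has dimension $d$. For
$A\in\mathcal A$ and $B\in\mathcal B$ put
\[
H_A=\spn A/\spn{A_0},\qquad
P_B=\bigl(\spn{A_0\cup B}\cap W\bigr)/\spn{A_0}.
\]
Then $H_A$ is a hyperplane of $W/\spn{A_0}$. The space $\spn{A_0\cup B}$ has
codimension $d-1$ in $\ff_q^{k(L+1)}$, and together with $W$ it spans the whole
space. So $P_B$ is a line. We check three properties.

\emph{No $P_B$ lies in an $H_A$.} By \eqref{eq:cap},
$\spn A\cap\spn{A_0\cup B}=\spn{A_0}$.

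\emph{The $H_A$ are distinct.} If $A,A'\in\mathcal A$ and $c\in A'\setminus A$,
then $A\cup\{c\}$ is admissible. Thus $c\notin\spn A$.

\emph{The $P_B$ are distinct.} Let $B\ne B'$ be in $\mathcal B$, and take any
$A\in\mathcal A$. The set $A_0\cup B\cup B'$ arises from $A\cup B$ by removing
$d-1$ columns and adding at most $d-1$ columns from later blocks, so it is
admissible. Add one column of block $0$ to $A$ to get a basis $E$ of $W$. Since
$|B\cap B'|<|B|$, the set $E\cup(B\cap B')$ is admissible as well. Two
applications of \eqref{eq:cap} give
\[
\spn{A_0\cup B}\cap\spn{A_0\cup B'}\cap W
=\spn{A_0\cup(B\cap B')}\cap\spn E=\spn{A_0}.
\]
That is, $P_B\cap P_{B'}=0$.

Lemma~\ref{le:inc} now gives $|\mathcal A||\mathcal B|\le q^d$, and
\eqref{eq:count} yields the first inequality. The second follows from
$n-\kappa\ge n/2$ and $(d-1)!\le d^{d-1}$.
\end{proof}

\begin{corollary}\label{cor:bound}
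Let $\cC$ be an $(n,k,\delta)$ MDP code over $\ff_q$ with $L\ge1$.
\begin{enumerate}
\item If $L\ge2$, then $q\ge n/2$. Thus the Claim holds for $L\le2$.
\item If $\kappa L\ge3$, and in particular if $L\ge3$, then $q\ge(n/6)^{4/3}$.
\item If $n\ge3$ and $\kappa\ge\log_2n$, then
$q\ge n^2/(16\lceil\log_2n\rceil^2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $s=L$ and, respectively, $d=2$, $d=3$ and $d=\lceil\log_2n\rceil$. In the
last case use $n^{2/d}\le4$.
\end{proof}

\begin{remark}
The choice $s=\lceil L/2\rceil$ allows every $d$ with
$2\le d\le\kappa\lceil L/2\rceil$. So the exponent approaches $2$ when either
$\kappa$ or $L$ grows. Item~2 also answers in the negative, for $\kappa L\ge3$,
the question in \cite{Chen} of whether fields of linear size suffice when $L=1$
or $L=2$.
\end{remark}

\section{The construction}

We now build the codes that refute the Claim. Their coordinates are indexed by
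elements of a cubic extension that are linear polynomials in a generator
$\theta$. A quadratic relation among such elements is then an identity of
polynomials, and we may substitute any value for $\theta$ in it.

\begin{construction}\label{con}
Let $Q$ be a power of $5$, let $q=Q^3$, and write $\ff_q=\ff_Q(\theta)$. Fix a
nonsquare $\eta\in\ff_Q$. On $V=\ff_Q+\ff_Q\theta$ define the $\ff_5$-linear map
\[
\tau(\alpha+\beta\theta)=\operatorname{Tr}_{\ff_Q/\ff_5}(\beta),
\qquad\alpha,\beta\in\ff_Q.
\]
It takes the value $1$ at exactly $Q^2/5$ elements. Let $S$ be a set of $n\ge5$
of them. Let $\cC$ be the code generated by the row $G(D)=(g_a(D))_{a\in S}$,
where
\[
g_a(D)=1+aD+a^2D^2+\frac{4a^3-\eta a}{3}\,D^3.
\]
\end{construction}

\begin{theorem}\label{thm:con}
The matrix $G(D)$ is basic and minimal, and $\cC$ is an $(n,1,3)$ MDP code over
$\ff_q$ with $L=3$.
\end{theorem}

\begin{proof}
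For any $\xi$ in the algebraic closure of $\ff_q$, the expression $g_a(\xi)$ is a
nonzero polynomial in $a$ of degree at most $3$, so it does not vanish on all of
$S$. The $g_a(D)$ therefore have no common factor, and $G(D)$ is basic. A
one-row generator matrix is unique up to a scalar, hence minimal. Since
$4a^3-\eta a$ does not vanish on all of $S$, we have $\delta=3$ and
$L=3+\lfloor3/(n-1)\rfloor=3$.

It remains to show that $d_3^c(\cC)\ge4n-3$, that is, that
$(1,u_1,u_2,u_3)G_3^c$ has at most three zero entries for all
$u_1,u_2,u_3\in\ff_q$. Block $0$ of this word consists of ones. Blocks $1,2,3$
list the values on $S$ of
\[
f_1=X+u_1,\qquad f_2=X^2+u_1X+u_2,\qquad
f_3=\tfrac43X^3+u_1X^2+\bigl(u_2-\tfrac\eta3\bigr)X+u_3.
\]
Suppose that the word has at least four zeros.

Say that $f_j$ \emph{splits} if it has $j$ distinct roots in $S$. In that case
$-u_1$ is the sum of the roots when $j=1,2$, and $\frac43$ times the sum when
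$j=3$. So $u_1\in V$, and $\tau(-u_1)$ equals $1$, $2$ or $4$ according as $j=1$,
$2$ or $3$. These values are distinct in $\ff_5$, so at most one $f_j$ splits.

An $f_j$ that does not split has at most $j-1$ roots in $S$, and $0+1+2=3$. Four
zeros therefore force one $f_j$ to split and each of the other two to have
exactly $j-1$ roots in $S$. In every case $u_1\in V$, the polynomial $f_2$ has a
root $z\in S$, and $f_3$ has two distinct roots $x,y\in S$.

Using $4(x^2+xy+y^2)=3(x+y)^2+(x-y)^2$, we get
\[
0=3\,\frac{f_3(x)-f_3(y)}{x-y}=3f_2(x+y)+(x-y)^2-\eta.
\]
Since $f_2(z)=0$, we have $f_2(X)=(X-z)(X+z+u_1)$. Therefore
\begin{equation}\label{eq:key}
3(x+y-z)(x+y+z+u_1)+(x-y)^2=\eta.
\end{equation}
The three expressions in parentheses lie in $V$. Write them, in order, as
$\ell_1(\theta),\ell_2(\theta),\ell_3(\theta)$, where $\ell_i\in\ff_Q[T]$ has
degree at most $1$. As $\theta$ has degree $3$ over $\ff_Q$, equation
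\eqref{eq:key} gives the identity
\[
3\ell_1\ell_2+\ell_3^2=\eta\quad\text{in }\ff_Q[T].
\]
Now $\tau(x+y-z)=1$, so $\ell_1$ has degree exactly $1$ and has a root
$t\in\ff_Q$. Substituting $T=t$ gives $\ell_3(t)^2=\eta$. This contradicts the
choice of $\eta$.
\end{proof}

\begin{corollary}\label{cor:false}
For every $n\ge5$ there are MDP codes with parameters $(n,1,3)$ and $(n,n-1,3)$,
both with $L=3$, over a field of size less than $(125n)^{3/2}$. In particular,
the Claim is false.
\end{corollary}

\begin{proof}
Let $Q$ be the least power of $5$ with $Q^2/5\ge n$, so that $Q^2<125n$. Apply
Theorem~\ref{thm:con}, and take the dual code by Theorem~\ref{thm:grs}.
\end{proof}

\begin{remark}
The proof of the Claim in \cite{Chen} passes to whichever of the code and its
dual has dimension $n-\kappa$, and punctures it to $n-\kappa+L$ coordinates. This
step requires $\kappa\ge L$. That hypothesis is absent from the statement, and it
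fails for Construction~\ref{con}.
\end{remark}

\section{Open problems}

The main question is whether $q=\Omega_L(n^{L-1})$ holds under the additional
hypothesis $\kappa\ge L\ge3$, for example at a fixed rate. We have not proved
this, and our counterexample does not bear on it.

As far as we can see, the argument in \cite{Chen} does not settle it either. The
proof of Lemma~7 there chooses a column set $A_j$ in each block $j\ge1$ and
attaches to block $j$ a subspace $\mathcal S_j(A_1,\ldots,A_j)$ of $\ff_q^k$. It
then draws a random hyperplane $\mathcal T$. For sets $A_1,\ldots,A_{j-1}$
\emph{fixed in advance}, the second moment estimate provides, with high
probability, a set $A_j^*$ such that
\[
\mathcal S_j(A_1,\ldots,A_{j-1},A_j^*)\subset\mathcal T.
\]
The final contradiction, however, needs
\[
\mathcal S_j(A_1^*,\ldots,A_{j-1}^*,A_j^*)\subset\mathcal T
\quad\text{for all }j.
\]
The sets $A_i^*$ depend on $\mathcal T$, and the union bound does not lead from
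the first statement to the second.

The dependence on earlier sets arises as follows. Suppose $u_1$ is chosen to make
block $1$ vanish on a set $B$ of $k$ positions, and let $G_{i,B}$ be the
corresponding square submatrix of $G_i$. Then block $2$ equals
$u_0(G_2-G_{1,B}G_{0,B}^{-1}G_1)+u_2G_0$, which involves $B$. The local groups in
\cite{GGY} have no such coupling. Theorem~\ref{thm:bound} avoids it because heads
and tails can be chosen independently, but that method cannot give an exponent
above $2$.

A second question is the true exponent for $(n,1,3)$ MDP codes. By
Corollaries~\ref{cor:bound} and~\ref{cor:false}, it lies between $4/3$ and $3/2$.

\end{document}
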